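\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\ran}{\operatorname{ran}}

\begin{document}

\title{Sharp restriction estimates to Clifford quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to the endpoint line, all $L^q$--$L^p$ extension estimates for the codimension three surface $(y,y',|y|^2,y\cdot y',|y'|^2)$, $y,y'\in\R^m$, for every $m$. The critical exponent is $p=2+4/m$. The same is done for the analogous surfaces given by Clifford systems, in every codimension $k\ge3$. We also obtain the optimal range of $p$, up to the endpoint, for the quaternionic and octonionic analogues of the complex quadratic hypersurface in all dimensions. This range is smaller than the one predicted by the decay of the surface measure, which disproves a conjecture of Gan, Guth and Oh.
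\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a compact piece of a smooth submanifold of Euclidean space, with surface measure $d\mu$. The restriction problem asks for which $p,q$ the extension operator $f\mapsto\widehat{fd\mu}$ is bounded from $L^q(S)$ to $L^p$. For the paraboloid in $\R^n$ the conjectured critical exponent is $p=\frac{2n}{n-1}$. A proof for $n=3$ was announced recently \cite{OA}. For the progress in higher dimensions we refer to \cite{BG,G,WW}.

Surfaces whose dimension and codimension both exceed one were studied by Christ \cite{C} and Mockenhaupt \cite{M}, who proved sharp estimates with $q=2$. Estimates beyond the $L^2$ range were obtained for complex hypersurfaces by Bak, Lee and Lee \cite{BLL} and by Lee and Lee \cite{LL}, and for general classes of quadratic surfaces by Gan, Guth and Oh \cite{GGO}. The optimal range is known for the graph of all quadratic monomials \cite{BL,Ob} and for various degenerate surfaces \cite{GO,CMP}; see also \cite{DV}. To our knowledge, it has not been found for any family of surfaces whose critical exponents tend to $2$. In this paper we find it for two such families.

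A \emph{Clifford system} is a set of real symmetric $2m\times2m$ matrices $P_1,\dots,P_l$, $l\ge2$, with $P_iP_j+P_jP_i=2\delta_{ij}I$. For each $l$ such systems exist with $m$ arbitrarily large \cite{FKM}. Set
\[
\V_0=\operatorname{span}\{P_1,\dots,P_l\},\qquad \V=\R I\oplus\V_0 .
\]
Let $\W$ be one of these two spaces and let $k=\dim\W$. The quadratic forms in $\W$ define a surface of dimension $2m$ and codimension $k$, whose extension operator is
\[
Ef(x,t)=\int e^{i(x\cdot\xi-\frac12\xi\cdot t\xi)}f(\xi)\,d\xi,\qquad (x,t)\in\R^{2m}\times\W .
\]
We consider the estimate
\begin{equation}\label{ext}
\|Ef\|_{L^p(\R^{2m}\times\W)}\le C\|f\|_q,\qquad \operatorname{supp}f\subset\{|\xi|\le1\},
\end{equation}
and we put
\[
p_\circ=2+\frac{2(k-1)}m .
\]
For example, let $l=2$, $\xi=(y,y')$ and $z=y+iy'\in\C^m$. Then $\V_0$ gives the complex hypersurface $(z,z\cdot z)$ of \cite{BLL,LL}. The space $\V$ gives $(z,z\cdot z,|z|^2)$, which is linearly equivalent to
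\begin{equation}\label{gram}
\{(y,y',|y|^2,y\cdot y',|y'|^2):y,y'\in\R^m\}\subset\R^{2m+3}.
\end{equation}
Our main result is the following.

\begin{theorem}\label{main}
Let $\W=\V$, so that $k\ge3$. Then \eqref{ext} holds if $p>p_\circ$ and $p>\frac{m+k}m\,q'$. It fails if $p\le p_\circ$ or $p<\frac{m+k}m\,q'$.
\end{theorem}

In particular, the extension operator for \eqref{gram} is bounded on $L^p$ if and only if $p>2+4/m$. The case $m=1$ was known \cite{C,M,BL,Ob}. Estimates with $q=2$ require $p\ge2+6/m$.

The surfaces given by $\V_0$ have the best possible Fourier decay, and one might expect the critical exponent to be $2+k/m$. This is false when $k\ge3$.

\begin{theorem}\label{hopf}
Let $\W=\V_0$, so that $k=l$.
\begin{enumerate}
\item[(i)] If $p<p_\circ$, then \eqref{ext} fails for every $q$. On the other hand, $E\chi\in L^p$ for all $\chi\in C_c^\infty$ and $p>2+k/m$.
\item[(ii)] Suppose $P_1P_2\cdots P_k=\pm I$. Then \eqref{ext} holds for $p>p_\circ$ and $q\ge\frac{2(m+k-1)}{m+1}$, in particular for $q=p>p_\circ$.
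\end{enumerate}
\end{theorem}

The hypothesis in (ii) forces $k\in\{5,9,13,\dots\}$. For such $k$ the product is a symmetric involution commuting with each $P_j$. So the hypothesis holds for every direct sum of copies of one irreducible system. The first examples are the graphs of the Hopf type maps
\[
(y,y')\mapsto\Big(|y|^2-|y'|^2,\ 2\sum_{j=1}^n y_j\overline{y_j'}\Big),\qquad y,y'\in\mathbb H^n\ \text{ or }\ \mathbb O^n .
\]
They have codimension $5$ and $9$, and $p_\circ=2+2/n$. It is conjectured in \cite{GGO} that, for a quadratic surface, the $L^p$--$L^p$ estimate holds as soon as it holds for a smooth bump function. Theorem \ref{main} confirms this for $\V$. Theorem \ref{hopf}(i) disproves it in every codimension $k\ge3$.

We combine decoupling with the two-ends reduction of Wolff \cite{W} and the bush argument of Bourgain \cite{B}. The use of decoupling together with two-ends estimates is due to Wang and Wu \cite{WW}. The closest work to ours is that of Gao, Wu and Xi \cite{GWX}, who obtained estimates on the scaling line for elliptic hypersurfaces by this approach. There the bush argument falls short of the conjecture. For our surfaces it gives exactly $p_\circ$.

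Two new difficulties arise. For $\V$, two points $(x,t),(x',t')$ of a wave packet do not determine its frequency when $t-t'$ is singular. We therefore let the geometry of the level set decide, at each scale, whether to decouple in all the variables or in half of them. For $\V_0$, the surface contains large affine subspaces, and these are controlled by Lemma \ref{expand}.

Section 2 contains the decoupling inequalities. In Section 3 we prove a local estimate at the critical exponent, and in Section 4 we deduce the two theorems.

\section{Preliminaries}

From now until the end of Section \ref{removal} we assume that either $\W=\V$, or $\W=\V_0$ and $P_1\cdots P_k=\pm I$. We fix $p=p_\circ=2(m+k-1)/m$ and
\[
(q,\sigma)=
\begin{cases}
\big(\frac{2(m+k-1)}{m+k-2},\frac{2(m+k-1)}{m+2k-4}\big),&\W=\V,\\[4pt]
\big(\frac{2(m+k-1)}{m+1},\frac{2(m+k-1)}{m+2}\big),&\W=\V_0.
\end{cases}
\]
In both cases $1<\sigma<q<p$, $q>2$ and $\frac2q=\frac1\sigma+\frac1p$. Define $\beta$ and $\gamma$ by
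\begin{equation}\label{exps}
\frac1\beta=\frac1\sigma-\frac1q=\frac12\Big(\frac1\sigma-\frac1p\Big),\qquad
\gamma=\frac1{q'}-\frac{m+k}{mp}.
\end{equation}
Then $\gamma=0$ for $\V$, and $m\gamma=(k-3)/p$ for $\V_0$.

\subsection{Caps, boxes and tubes}
We use the operator norm on matrices. Every $t\in\V_0$ satisfies $t^2=\|t\|^2I$. The letters $\Pi,\Pi'$ always denote a pair $\frac12(I+P),\frac12(I-P)$ with $P\in\V_0$ and $\|P\|=1$. These are complementary orthogonal projections of rank $m$. Each $t\in\V$ can be written uniquely as
\begin{equation}\label{peirce}
t=u\Pi+u'\Pi'+w,\qquad u,u'\in\R,\quad w\in\V_0,\quad wP=-Pw.
\end{equation}
The matrix $w$ maps each of $\ran\Pi$, $\ran\Pi'$ into the other. For a given $t$ we can choose $P$ so that $w=0$. The product of the two eigenvalues of $t$ is the quadratic form
\[
\Delta(t)=uu'-\|w\|^2 .
\]
Let $\V_+$ be the set of positive definite elements of $\V$. If $g=\alpha\Pi+\alpha'\Pi'\in\V_+$, then $gtg=\alpha^2u\Pi+\alpha'^2u'\Pi'+\alpha\alpha'w$. So $t\mapsto gtg$ preserves $\V$ and has determinant $(\det g)^{k/m}$.

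Below, $a,b,g$ are elements of $\V_+$. \emph{When $\W=\V_0$ they are always multiples of $I$.} Write $|\xi|_a=|a^{1/2}\xi|$. A \emph{cap} of shape $a$ is a set $\Theta=\{\xi:|\xi-\xi_\Theta|_a\le1\}$, and $r\Theta$ is its dilate about the center $\xi_\Theta$. A \emph{box} of shape $b$ is a set
\[
B(t_0,b)=\{t\in\W:\|b^{-1/2}(t-t_0)b^{-1/2}\|\le1\}.
\]
Given $\Theta$ and $b$, we denote the two eigenvalues of $a^{-1}b$ by $\lambda\ge\lambda'$. A \emph{$(\Theta,b)$-tube} is a set of the form
\[
\{(x,t):t\in B(t_0,b),\ |b^{-1/2}(x-x_0-t\xi_\Theta)|\le(2m\lambda)^{1/2}\}.
\]
We call $t$ the \emph{time} of the point $(x,t)$. These notions, and the numbers $\lambda,\lambda'$, are preserved by the changes of variables
\begin{equation}\label{sym}
(\xi,x,t,a,b)\mapsto\big(g^{-1}(\xi-\xi_0),\,g(x-t\xi_0),\,gtg,\,gag,\,gbg\big).
\end{equation}
So we can always \emph{normalize} a cap, that is, arrange that $a=I$ and $\xi_\Theta=0$. Then $b=\lambda\Pi+\lambda'\Pi'$ for some $\Pi$.

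\subsection{Decoupling inequalities}
Consider a quadratic surface over a bounded region, and a grid of cubes $\tau$ of side $\delta$. We say that $\ell^\sigma L^p$ decoupling holds with exponent $\Gamma$ if, for all $\epsilon>0$,
\[
\Big\|\sum_\tau F_\tau\Big\|_p\le C_\epsilon\delta^{-\Gamma-\epsilon}\Big(\sum_\tau\|F_\tau\|_p^\sigma\Big)^{1/\sigma}
\]
whenever $\widehat{F_\tau}$ is supported within $O(\delta^2)$ of the part of the surface over $\tau$. In the next two theorems $p$ and $\sigma$ are general.

\begin{theorem}[\cite{BD}]\label{BD}
For the paraboloid in $\R^{m+1}$, $\ell^\sigma L^p$ decoupling holds with exponent $0$ if $p\ge2+\frac4m$ and $\frac1\sigma=1-\frac{m+2}{mp}$.
\end{theorem}

The case $p=2+4/m$, $\sigma=2$ is the theorem of Bourgain and Demeter. The other cases follow by the usual interpolation with the trivial $\ell^1L^\infty$ inequality.

\begin{theorem}[{\cite[Theorem 1.1]{GOZZ}}]\label{GOZZ}
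Let $2\le\sigma\le p<\infty$. For the surface given by $\W$, $\ell^\sigma L^p$ decoupling holds with exponent
\[
\Gamma=\max_{U,\mathcal T}\Big\{\Big(\frac12-\frac1\sigma\Big)\dim U+\Big(\frac12-\frac1p\Big)\dim U_0-\frac{2(k-\dim\mathcal T)}p\Big\}.
\]
Here $U\subset\R^{2m}$ and $\mathcal T\subset\W$ are subspaces, and $U_0=\{\xi\in U:t\xi\perp U\text{ for all }t\in\mathcal T\}$.
\end{theorem}

In \cite{GOZZ} this is stated in terms of $\dim U-\dim U_0$, the least number of variables on which the forms in $\mathcal T$ depend when restricted to $U$. To compute $\Gamma$ we need the following lemma.

\begin{lemma}\label{expand}
Let $k=2r+1$ and $P_1\cdots P_k=\pm I$. Let $U\subset\R^{2m}$ be a subspace and set $U^+=\sum_jP_jU$. If $U\cap U^+=\{0\}$, then $\dim U^+\ge\frac{k+3}{k-1}\dim U$.
\end{lemma}

\begin{proof}
For $A\subset\{1,\dots,k\}$ let $P_A=\prod_{j\in A}P_j$, which is well defined up to sign. Consider the linear map
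\[
\bigoplus_{|A|=r}P_AU\longrightarrow\bigoplus_{|A'|=r-1}P_{A'}U^+,\qquad
(v_A)\mapsto\Big(\sum_{A\supset A'}v_A\Big).
\]
Since $\binom kr/\binom k{r-1}=\frac{k+3}{k-1}$, it suffices to show that it is injective.

Let $(v_A)$ be in the kernel. Summing over $A'\supset D$ gives $\sum_{A\supset D}v_A=0$ whenever $|D|<r$. For $|A_0|=r$, inclusion and exclusion then give
\[
\sum_{A\cap A_0=\emptyset}v_A=\sum_{D\subset A_0}(-1)^{|D|}\sum_{A\supset D}v_A=(-1)^rv_{A_0}.
\]
Each $A$ on the left is the complement of $A_0\cup\{j\}$ for some $j\notin A_0$. By the hypothesis on the product, $P_A=\pm P_{A_0}P_j$. Hence $v_{A_0}\in P_{A_0}U^+\cap P_{A_0}U=\{0\}$.
\end{proof}

Let $K$ be large and let $\Theta$ be a normalized cap. Let $a'=KI$, or (only if $\W=\V$) $a'=K\Pi+\Pi'$; in the first case choose any $\Pi$. Take a grid of cubes of diameter $\frac12$ whose edges lie in the directions of $\ran\Pi$ and $\ran\Pi'$. Let $\tau$ run over those images of the cubes under $a'^{-1/2}$ which meet $\Theta$. Let $\Theta_\tau$ be a cap of shape $a'$ centered at a point of $\tau\cap\Theta$, so that $\tau\subset\frac12\Theta_\tau$.

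We call these the \emph{subcaps} of shape $a'$. There are $O(K^m)$ of them. A ball of radius $r\ge1$ for $|\cdot|_{a'}$ contains $O(r^{2m})$ of their centers.

Fix a Schwartz function $\psi$ on $\R^{2m}\times\W$ with compactly supported Fourier transform such that $|\psi(x,t)|\ge1$ for $|x|,\|t\|\le1$.

\begin{prop}\label{dec}
Let $f$ be supported in $\Theta$, $f_\tau=f\chi_\tau$, and $\psi_z=\psi((\cdot-z)/K)$. Then
\[
\|\psi_zEf\|_p\le C_\epsilon K^\epsilon(\det a')^{\gamma/2}\Big(\sum_\tau\|\psi_zEf_\tau\|_p^\sigma\Big)^{1/\sigma}.
\]
\end{prop}

\begin{proof}
Let $\W=\V$ and use the coordinates \eqref{peirce}. Fix $\Pi'x,u',w$. As a function of $(\Pi x,u)$, $\psi_zEf$ has Fourier support within $O(1/K)$ of a paraboloid in $\R^{m+1}$. Our $p$ and $\sigma$ satisfy the conditions of Theorem \ref{BD}, because $k\ge3$. So we may decouple in $\Pi\xi$, and then integrate in the other variables by Minkowski's inequality. We do the same for each piece in the variables $(\Pi'x,u')$. This last step is trivial if $a'=K\Pi+\Pi'$.

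Let $\W=\V_0$. Then $(\det a')^{\gamma/2}=K^{(k-3)/p}$ and $\delta\sim K^{-1/2}$. By Theorem \ref{GOZZ} it is enough to check that
\[
\frac{(k-3)\dim U+(k-1)\dim U_0}m-2(k-\dim\mathcal T)\le2(k-3).
\]
If $\mathcal T=\{0\}$, the left side is at most $2k-8$. If $0<\dim\mathcal T<k$, then $\mathcal T$ contains an invertible matrix. So $\dim U+\dim U_0\le2m$ and $\dim U_0\le m$, which gives the inequality. If $\mathcal T=\V_0$, then $U_0^+\perp U$, and Lemma \ref{expand} gives $\dim U\le2m-\frac{k+3}{k-1}\dim U_0$. This suffices, since $(k-3)(k+3)\ge(k-1)^2$ for $k\ge5$.
\end{proof}

\section{Local restriction estimates for Clifford quadrics}

Let $B_R=\{(x,t):|x|,\|t\|\le R\}$. In this section we prove the following.

\begin{prop}\label{local}
For $\epsilon>0$, $R\ge1$ and $f$ supported in the unit ball,
\[
\|Ef\|_{L^p(B_R)}\le C_\epsilon R^\epsilon\|f\|_q .
\]
\end{prop}

Fix an integer $h\ge2$, let $R$ be large depending on $h$, and set
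\[
J=h^3,\qquad K=R^{1/J},\qquad\theta=K^{-1/J}.
\]
Implicit constants may depend on $h$, but constants $C$ in exponents do not. We write $A\lessapprox A'$ if $A\le C_{h,\epsilon}R^\epsilon A'$ for every $\epsilon>0$. The letter $Y$ denotes a set of $O(R^{2m+k})$ points of $\R^{2m}\times\W$. Empty sets are discarded from all decompositions.

\subsection{A weighted norm}
For a cap $\Theta$ of shape $a$ let
\[
Q_\Theta=\{(x,t):|a^{-1/2}(x-t\xi_\Theta)|\le K,\ \|a^{-1/2}ta^{-1/2}\|\le K\}.
\]
Define the seminorm
\[
\|F\|_{Y,\Theta}=\Big(\frac1{|Q_\Theta|}\int\|F\|_{L^p(z+Q_\Theta)}^\sigma\,\#\big(Y\cap(z+Q_\Theta)\big)^{1-\sigma/p}\,dz\Big)^{1/\sigma}.
\]
Iterating decoupling in this seminorm takes the place of the refined decoupling inequality of \cite{GIOW}; compare \cite{CIW}. For $\frac12\le r\le1$ set
\[
N_r(Y,\Theta)=(\det a)^{\gamma/2}\sup\{\|Ef\|_{Y,\Theta}:\operatorname{supp}f\subset r\Theta,\ \|f\|_q\le1\}.
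\]
By the choice of $\gamma$, this quantity is invariant under \eqref{sym}. It is also invariant under translations of $Y$, because a translate of $Ef$ equals $E\tilde f$ for some $\tilde f$ with $|\tilde f|=|f|$. Testing with a modulation of $\chi_{\frac12\Theta}$ shows that $N_r(Y,\Theta)\gtrsim1$.

H\"older's inequality and \eqref{exps} give
\begin{equation}\label{holder}
\|F\|_{Y,\Theta}\le\|F\|_{L^p(Y+2Q_\Theta)}(\#Y)^{2/\beta}.
\end{equation}
Also, $\|F\|_{Y,\Theta}^\sigma$ is subadditive in $Y$. In particular,
\begin{equation}\label{split}
N_r(Y_1\cup\dots\cup Y_L,\Theta)^\beta\le L^\beta\sum_iN_r(Y_i,\Theta)^\beta .
\end{equation}

\begin{lemma}\label{step}
For either choice of subcaps, $N_1(Y,\Theta)^\beta\lessapprox\sum_\tau N_{1/2}(Y,\Theta_\tau)^\beta$.
\end{lemma}

\begin{proof}
Normalize $\Theta$. Let $\nu$ be the counting measure on $Y$. Let $\omega$ and $\omega_\tau$ be the $L^1$-normalized characteristic functions of $Q_\Theta$ and $Q_{\Theta_\tau}$. Then
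\[
\|F\|_{Y,\Theta}^\sigma=\int(|F|^p*\omega)^{\sigma/p}(\nu*\omega)^{1-\sigma/p}.
\]
By H\"older's inequality, the integral does not decrease if $\omega$ is replaced by $\omega*\omega_\tau$. Since $Q_\Theta\subset2Q_{\Theta_\tau}$, the function $\omega*\omega_\tau$ is bounded by a sum of $O(1)$ translates of $\omega_\tau$. Hence
\begin{equation}\label{cells}
\|F\|_{Y,\Theta}\lesssim\sup_{z'}\|F(\cdot+z')\|_{Y,\Theta_\tau}.
\end{equation}

By the decay of $\psi$, there are points $z_n$ and numbers $c_n\ge0$ with $\sum c_n\lesssim1$ such that
\[
\|\psi_zF\|_p^\sigma\le\sum_nc_n\|F(\cdot+z_n)\|^\sigma_{L^p(z+Q_\Theta)}
\]
for all $z$ and $F$. Also $|\psi_z|\ge1$ on $z+Q_\Theta$. We apply Proposition \ref{dec} for each $z$, integrate in $z$, and use \eqref{cells}. This gives
\[
\|Ef\|_{Y,\Theta}^\sigma\lessapprox\sum_\tau N_{1/2}(Y,\Theta_\tau)^\sigma\|f_\tau\|_q^\sigma .
\]
H\"older's inequality completes the proof.
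\end{proof}

\begin{lemma}\label{tubes}
Suppose the times of $Y$ lie in a box of shape $b$ with $K\le\lambda'\le\lambda\le R$, and $\frac12\le r\le1-\frac1K$. Then $Y$ is a disjoint union of sets $Y_n$, each contained in a $(\Theta,b)$-tube, such that
\[
N_r(Y,\Theta)^\beta\lessapprox\sum_nN_{r+1/K}(Y_n,\Theta)^\beta .
\]
\end{lemma}

\begin{proof}
Normalize $\Theta$ and translate the box to $B(0,b)$. Let $G=\lambda^{1/2}b^{1/2}$, so that $G\ge KI$. For $n\in\mathbb Z^{2m}$ let
\[
Y_n=\{(x,t)\in Y:G^{-1}x\in n+[0,1)^{2m}\}.
\]
Choose a smooth $\chi$ supported in the unit ball with $\chi(0)=(2\pi)^{-2m}$. Then $\phi(x)=\int e^{ix\cdot\zeta}\chi(\zeta)d\zeta$ satisfies $\sum_n\phi(\cdot-n)=1$. For $f$ supported in $r\Theta$ put
\[
f_n(\xi)=\int f(\xi-G^{-1}\zeta)e^{-in\cdot\zeta}\chi(\zeta)\,d\zeta .
\]
This function is supported in $(r+\frac1K)\Theta$, and $Ef_n(x,0)=\phi(G^{-1}x-n)Ef(x,0)$. So $f=\sum f_n$ and $\sum\|f_n\|_2^2\lesssim\|f\|_2^2$. Since $\|f_n\|_\infty\lesssim\|f\|_\infty$, interpolation gives $\sum\|f_n\|_q^q\lesssim\|f\|_q^q$.

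For $t\in B(0,3b)$ we have $\|G^{-1}t\|\le3$ and $\|G^{-1}tG^{-1}\|\le3$. So, for every $M$, integration by parts gives
\begin{align*}
|Ef_n(x,t)|&\le\int|f(\xi)|\,\Big|\int e^{i(G^{-1}(x-t\xi)-n)\cdot\zeta-\frac i2\zeta\cdot G^{-1}tG^{-1}\zeta}\chi(\zeta)\,d\zeta\Big|\,d\xi\\
&\le C_M(1+|G^{-1}x-n|)^{-M}\|f\|_q .
\end{align*}
On $Y_n+2Q_\Theta$ we have $t\in B(0,3b)$ and $|G^{-1}x-n|\lesssim1$. Let $\tilde f_n=\sum_{|n'-n|\le R^\epsilon}f_{n'}$. Then $|Ef-E\tilde f_n|\le C_{\epsilon,M}R^{-M}\|f\|_q$ on that set. By subadditivity and \eqref{holder},
\[
\|Ef\|_{Y,\Theta}^\sigma\lesssim\sum_nN_{r+1/K}(Y_n,\Theta)^\sigma\|\tilde f_n\|_q^\sigma+C_\epsilon\|f\|_q^\sigma .
\]
We apply H\"older's inequality to the sum. The last term is absorbed because $N_{r+1/K}\gtrsim1$.
\end{proof}

\subsection{Two-ends decomposition}
We shrink boxes in two different ways.

\begin{definition}
Fix $\Theta$ and $b$ with $\lambda'\ge K$.

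In the \emph{free mode}, $b$ has contractions only if $\theta\lambda'\ge K$. They are the matrices $\tilde b\in\V_+$ for which $b^{-1}\tilde b$ has eigenvalues $1$ and $\theta$. When $\W=\V_0$ we use the single contraction $\tilde b=\theta b$ instead.

In the \emph{aligned mode}, $b$ has a contraction only if $\theta\lambda\ge\lambda'$. When $\Theta$ is normalized and $b=\lambda\Pi+\lambda'\Pi'$, it is $\tilde b=\theta\lambda\Pi+\lambda'\Pi'$.

In either mode, a set $Y$ contained in a $(\Theta,b)$-tube is \emph{spread} if every box whose shape is a contraction of $b$ contains the times of fewer than $\#Y/10$ points of $Y$.
\end{definition}

The aligned contraction does not depend on the normalization, since $\Pi=(b-\lambda'a)/(\lambda-\lambda')$. In both modes, a contraction does not increase $\lambda$, keeps $\lambda'\ge K$, and multiplies $\lambda\lambda'$ by at most $\theta$.

\begin{lemma}\label{ends}
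Fix a mode. Suppose the times of $Y$ lie in a box of shape $b$ with $K\le\lambda'\le\lambda\le R$. Then $Y$ is a disjoint union of sets $Y_i$ such that
\[
N_{1/2}(Y,\Theta)^\beta\lessapprox\sum_iN_1(Y_i,\Theta)^\beta .
\]
Each $Y_i$ is a spread subset of a $(\Theta,b_i)$-tube, where $b_i$ is obtained from $b$ by zero or more contractions.
\end{lemma}

\begin{proof}
Apply Lemma \ref{tubes}. If a piece $Y_n$ is not spread, remove from it the points whose times lie in an offending box. Repeat this with the remainder until it is spread or empty. Each removal takes at least a tenth of the remaining points, so $Y_n$ is split into $O(\log R)$ sets. We apply \eqref{split} and keep the spread remainder. We then start again with each removed set and its contracted shape.

Since $1\le\lambda\lambda'\le R^2=\theta^{-2J^2}$, the recursion has depth at most $2J^2+1$. So the total loss is $\lessapprox1$, and $r$ increases by $O(1/K)$ in all.
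\end{proof}

\begin{lemma}\label{pairs}
Let $Y$ be a spread subset of a $(\Theta,b)$-tube, and suppose $b$ has a contraction. For points $(x,t),(x',t')$ of $Y$ write $s=b^{-1/2}(t-t')b^{-1/2}$. Then at least $(\#Y)^2/10$ ordered pairs are \emph{good} in the following sense.
\begin{enumerate}
\item[(i)] In the free mode, $s$ is invertible and $\|s^{-1}\|\le2\theta^{-4}$.
\item[(ii)] In the aligned mode, with $a=I$ and $b=\lambda\Pi+\lambda'\Pi'$, we have $|s\eta|\ge\theta^2|\eta|$ for all $\eta\in\ran\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply \eqref{sym} with $g=b^{-1/2}$. Then $b=I$, $s=t-t'$ and $\|s\|\le2$.

(i) A ball of radius $\theta$ lies in a box of contracted shape. So fewer than a tenth of the pairs have $\|s\|\le\theta$. This settles the case $\W=\V_0$.

For $\W=\V$ it suffices to show that at least a tenth of the pairs have $|\Delta(s)|>\theta^4$. Suppose not, and pick three points of $Y$ independently at random, with times $t_1,t_2,t$. With probability more than $0.6$,
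\[
\|t_1-t_2\|>\theta,\qquad|\Delta(t_1-t_2)|,\ |\Delta(t-t_1)|,\ |\Delta(t-t_2)|\le\theta^4 .
\]
Fix $t_1,t_2$ for which this holds for more than $0.6\,\#Y$ choices of the third point. We may assume that $t_1=0$ and $t_2=c\Pi+c'\Pi'$, with $|c|>\theta$ and $|c'|\le\theta^3$. Write $t$ as in \eqref{peirce}, so that $|u|\le2$. From
\[
cu'+c'u=\Delta(t)+\Delta(t_2)-\Delta(t-t_2)
\]
we get $|u'|\le5\theta^2$. Then $\|w\|^2=uu'-\Delta(t)\le11\theta^2$. So $t$ lies in one of the five boxes $B(j\Pi,\Pi+\theta\Pi')$, $j=0,\pm1,\pm2$. This contradicts the assumption that $Y$ is spread.

(ii) Write $s$ as in \eqref{peirce}. For $\eta\in\ran\Pi$ we have $|s\eta|^2=(u^2+\|w\|^2)|\eta|^2$. So, if the pair is not good, $t$ lies in one of the five boxes $B(t'+j\Pi',\theta\Pi+\Pi')$, $j=0,\pm1,\pm2$. For each $t'$ this happens for fewer than half of the points of $Y$.
\end{proof}

\subsection{The iteration}
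Given $Y\subset B_R$, we build a tree. A node $v$ consists of a cap $\Theta_v$, a shape $b_v$, and a set $Y_v$ contained in a $(\Theta_v,b_v)$-tube. We write $\xi_v,a_v,\lambda_v,\lambda_v'$ for the associated data. The root consists of the unit ball, the shape $RI$ and the set $Y$.

A node is a \emph{leaf} if $\lambda_v\le K^{h+3}$. Otherwise we normalize $\Theta_v$, write $b_v=\lambda_v\Pi+\lambda_v'\Pi'$, and take one of two steps.
\begin{itemize}
\item \emph{Free step}, if $\lambda_v<K\lambda_v'$. For each subcap $\Theta_\tau$ of shape $KI$, apply Lemma \ref{ends} to $Y_v,\Theta_\tau,b_v$ in the free mode.
\item \emph{Aligned step}, if $\lambda_v\ge K\lambda_v'$. For each subcap $\Theta_\tau$ of shape $K\Pi+\Pi'$, apply Lemma \ref{ends} to $Y_v,\Theta_\tau,b_v$ in the aligned mode.
\end{itemize}
The resulting triples are the children of $v$. When $\W=\V_0$, all steps are free.

The eigenvalues of $b_v$ relative to a subcap are $\lambda_v/K\ge\lambda_v'/K>K^{h+1}$ in a free step, and $\lambda_v/K\ge\lambda_v'$ in an aligned step. So $\lambda'\ge K$ throughout, as Lemma \ref{ends} requires. We record three further properties.
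\begin{itemize}
\item Each step divides $\lambda$ by at least $K$. So the tree has depth at most $J$.
\item An aligned step does not change $\lambda'$. In a run of consecutive aligned steps, all shapes are combinations of the same $\Pi$ and $\Pi'$, and each step multiplies the coefficient of $\Pi$ in $a$ by $K$.
\item Siblings with the same cap have disjoint sets. So a child of a given node is determined by its cap and any one of its points.
\end{itemize}

\begin{lemma}\label{count}
$\sum_{v\text{ leaf}}(\#Y_v)^2\lesssim K^{Ch^2}(\#Y)^2$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{local}]
Let $v$ be a leaf and normalize $\Theta_v$. Then $Y_v+2Q_{\Theta_v}$ has diameter $O(K^{h+3})$, and $|Ef|\lesssim\|f\|_q$ for $f$ supported in $\Theta_v$. By \eqref{holder}, $N_1(Y_v,\Theta_v)^\beta\lesssim K^{Ch}(\#Y_v)^2$. Let $\Theta$ be the unit ball. Lemmas \ref{step}, \ref{ends} and \ref{count} give
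\begin{equation}\label{root}
N_1(Y,\Theta)^\beta\lessapprox\sum_{v\text{ leaf}}N_1(Y_v,\Theta_v)^\beta\lesssim R^{C/h}(\#Y)^2 .
\end{equation}

Let $\|f\|_q=1$ and $\alpha>0$. Let $Y$ be the set of centers of the unit lattice cubes in $B_R$ on which the $L^p$ norm of $Ef$ is at least $\alpha$. Restricting the integral in $z$ to these cubes gives $\|Ef\|_{Y,\Theta}\gtrsim K^{-C}\alpha(\#Y)^{1/\sigma}$. So \eqref{root} and \eqref{exps} give $\alpha(\#Y)^{1/p}\lessapprox R^{C/h}$. Summing over dyadic $\alpha$ with $R^{-C}\le\alpha\lesssim1$, we obtain $\|Ef\|_{L^p(B_{R/2})}\lessapprox R^{C/h}$. Since $h$ is arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{count}]
We give a letter to each node other than the root. It is $\mathsf A$ if the node comes from an aligned step. It is $\mathsf B$ if the node comes from a free step, is not a leaf, and has $\lambda_v\le K^h\lambda_v'$. It is $\mathsf F$ otherwise.

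The path to a leaf spells a word, and there are $O(1)$ possible words. Fix one, of length $n$, and keep only the nodes on the paths to leaves with this word. Let $\Sigma_j$ be the sum of $(\#Y_v)^2$ over these nodes in generation $j$. There are $O(K^m)$ subcaps at each step, so
\begin{equation}\label{c1}
\Sigma_j\lesssim K^m\Sigma_{j-1}.
\end{equation}
We claim that
\begin{align}
\Sigma_j&\lesssim\theta^{-4m}\Sigma_{j-1}&&\text{if letters $j$ and $j+1$ are both $\mathsf A$,}\label{c2}\\
\Sigma_j&\lesssim K^{Ch^2}\Sigma_0&&\text{if letter $j$ is $\mathsf B$.}\label{c3}
\end{align}

These claims imply the lemma. Let $j_0$ be the position of the last $\mathsf B$, or $0$ if there is none. A node $v$ with letter $\mathsf F$ which is not a leaf has $\lambda_v'<K^{-h}\lambda_v$. The aligned steps after it keep $\lambda'$ fixed, and the next free step produces nodes with $\lambda<\lambda_v'$. So $\lambda$ drops by a factor of at least $K^h$ from one $\mathsf F$ to the next. Hence there are at most $h^2+1$ letters $\mathsf F$. It follows that \eqref{c2} applies to all but $2h^2+3$ of the indices $j>j_0$. We use \eqref{c3} at $j_0$ and \eqref{c1} at the exceptional indices. Since $\theta^{-J}=K$, we get $\Sigma_n\lesssim K^{Ch^2}\Sigma_0$.

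To prove the claims, note that any two points of $Y_v$ satisfy
\begin{equation}\label{slope}
\big|b_v^{-1/2}\big(x-x'-(t-t')\xi_v\big)\big|\lesssim\lambda_v^{1/2}.
\end{equation}

\emph{Proof of \eqref{c2}.}
Fix a node of generation $j-1$. Change variables so that its cap has shape $K^{-1}\Pi+\Pi'$ and its subcaps have shape $I$. Its children have $b_v=\lambda_v\Pi+\lambda'\Pi'$, where $\lambda_v$ takes at most $J^2+1$ values. So we may consider only the children with one shape $b=\lambda\Pi+\lambda'\Pi'$. The next step is aligned, so $\lambda\ge K\lambda'$ and Lemma \ref{pairs}(ii) applies to them.

Suppose one pair of points is good for two of these children, $v$ and $\tilde v$. Let $\eta=\xi_v-\xi_{\tilde v}$. Both centers lie in the cap of the parent, so $|\Pi'\eta|\le2$. By \eqref{slope}, $|sb^{1/2}\eta|\lesssim\lambda^{1/2}$. Therefore
\[
\theta^2\lambda^{1/2}|\Pi\eta|\le|sb^{1/2}\Pi\eta|\le|sb^{1/2}\eta|+4\lambda'^{1/2}\lesssim\lambda^{1/2}.
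\]
Thus $|\eta|\lesssim\theta^{-2}$, and each pair is good for $O(\theta^{-4m})$ children. Counting good pairs gives \eqref{c2}.

\emph{Proof of \eqref{c3}.}
A node $v$ of generation $j$ has $\lambda_v'\ge K^{-h}\lambda_v>K^3$, so Lemma \ref{pairs}(i) applies to it. It suffices to show that a fixed pair of points is good for $O(K^{Ch^2})$ such nodes.

Let $\xi_*=(t-t')^{-1}(x-x')$, which depends only on the pair. If the pair is good for $v$, then \eqref{slope} gives $|\xi_*-\xi_v|_{b_v}\lesssim\theta^{-4}\lambda_v^{1/2}$. Since $b_v\ge\lambda_v'a_v$,
\[
|\xi_*-\xi_v|_{a_v}\le C\theta^{-4}K^{h/2}\le K^h .
\]
Let $v_0,\dots,v_j=v$ be the path to $v$, with centers $\xi_i$ and cap shapes $a_i$. The $a_i$ increase, and $|\xi_{i+1}-\xi_i|_{a_i}\le1$. So for $i\le i'\le j$,
\begin{equation}\label{chain}
|\xi_{i'}-\xi_i|_{a_i}\le J,\qquad|\xi_*-\xi_i|_{a_i}\le J+K^h .
\end{equation}

We count the choices of $v_i$ when $v_{i-1}$ is given. Since $Y_{v_i}$ contains the pair, it is enough to count the choices of the subcap. Call step $i$ the step from $v_{i-1}$ to $v_i$. There are two situations in which only $O(1)$ subcaps are possible.

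First, suppose at least $2h$ of the steps $i+1,\dots,j$ are free. Then $a_j\ge K^{2h}a_i$, and so $|\xi_*-\xi_i|_{a_i}\le J+1$.

Second, suppose $i+2h\le j$ and the steps $i,\dots,i+2h$ are all aligned. In coordinates which depend only on $v_{i-1}$ we have
\[
a_{i-1}=K^{-1}\Pi+\Pi',\qquad a_i=I,\qquad a_{i+2h}=K^{2h}\Pi+\Pi'.
\]
By \eqref{chain}, $|\Pi(\xi_*-\xi_i)|\le J+K^{-h}(J+K^h)\lesssim1$. Also $|\Pi'(\xi_i-\xi_{i-1})|\le1$.

Step $j$ is free. So any other index $i$ satisfies $i\le i'\le i+2h$, where $i'$ is one of the last $2h$ free steps up to $j$. There are at most $2h(2h+1)$ such indices, and for each of them there are $O(K^m)$ subcaps. This proves \eqref{c3}.
\end{proof}

\section{Restriction estimates for Clifford quadrics}

\subsection{From local to global estimates}\label{removal}
We show that $E$ is bounded from $L^q$ to $L^{p_1}$ for all $p_1>p$. This is Tao's $\epsilon$-removal argument \cite{T}. We include it because here $q\ne p$ and $k>1$. Let $f$ be supported in the unit ball, with $\|f\|_q=1$.

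Call $M$ balls $z_j+B_r$, $r\ge2$, \emph{sparse} if their centers are $(Mr)^{C_0}$-separated, where $C_0$ is a large constant. Let $\chi\in C_c^\infty$ be real and equal to $1$ on the unit ball, and set
\[
T_jf=\psi((\cdot-z_j)/r)\,E(\chi f),\qquad F_j=T_jf .
\]
By Plancherel's theorem, $\|T_j\|_{2\to2}^2\lesssim r^k$. Van der Corput's lemma gives $|E(\chi^2)(z)|\lesssim(1+|z|)^{-1/2}$. So for $i\ne j$ the Hilbert--Schmidt norm of $T_iT_j^*$ is $O(r^C|z_i-z_j|^{-1/2})=O(1/M)$. Hence $\sum\|\widehat{F_j}\|_2^2\lesssim r^k\|f\|_2^2$. A direct estimate gives $\|\widehat{F_j}\|_\infty\lesssim r^k\|f\|_\infty$. By interpolation,
\[
\Big(\sum_j\|\widehat{F_j}\|_q^q\Big)^{1/q}\lesssim r^{k/q'}.
\]

The function $\widehat{F_j}$ is supported within $O(1/r)$ of the surface. We slice this neighborhood into translates of the surface and apply Proposition \ref{local} to each slice. By H\"older's inequality, $\|F_j\|_{L^p(z_j+B_r)}\le C_\epsilon r^{\epsilon-k/q'}\|\widehat{F_j}\|_q$. Since $q\le p$, every sparse family satisfies
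\begin{equation}\label{sparse}
\sum_j\|Ef\|_{L^p(z_j+B_r)}^p\le C_\epsilon r^\epsilon .
\end{equation}

Tao's covering lemma \cite{T} states that, for each $L\ge1$, a union of $n\ge2$ unit cubes can be covered by $O(Ln^{1/L})$ sparse families with radii at most $n^{C(L)}$. Suppose the $L^p$ norm of $Ef$ is at least $\alpha$ on each of $n$ unit lattice cubes. We take $L$ large and then use \eqref{sparse} with a small exponent. This gives $n\alpha^p\le C_\epsilon n^\epsilon$ for every $\epsilon>0$. So the $L^p$ norms of $Ef$ on the lattice cubes form a sequence of norm $O(1)$ in $\ell^{p_1}$, for each $p_1>p$. Since $Ef$ has bounded Fourier support, $\|Ef\|_{p_1}\lesssim1$.

By H\"older's inequality the same holds with any larger $q$. This proves Theorem \ref{hopf}(ii). When $\W=\V$, we have $p_\circ=\frac{m+k}mq'$. So interpolation with the trivial $L^1$--$L^\infty$ bound gives the whole range in Theorem \ref{main}.

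\subsection{Necessary conditions}
Now let $p,q$ and the Clifford system be arbitrary. Taking $f$ to be the characteristic function of a small ball shows that \eqref{ext} requires $p\ge\frac{m+k}mq'$. For the other conditions we may assume $p\ge2$, since $\|Ef\|_\infty\lesssim\|f\|_q$.

Let $\chi\ne0$ be smooth and supported in the unit ball. The function $E\chi(x,t)$ is defined for every symmetric matrix $t$, and $xE\chi=E(t\xi\chi+i\nabla\chi)$. By Plancherel's theorem and Chebyshev's inequality, at least half of $\int|E\chi(x,t)|^2dx\sim1$ comes from the set $|(I+t^2)^{-1/2}x|\le C$. So H\"older's inequality gives
\[
\|E\chi(\cdot,t)\|_p^p\gtrsim\det(I+t^2)^{-(p-2)/4}.
\]
In particular,
\begin{equation}\label{cone}
\|E\chi(\cdot,\rho I+w)\|_p^p\gtrsim\rho^{-m(p-2)/2}\qquad\text{if }w\in\V_0,\quad\rho\ge2,\quad\big|\|w\|-\rho\big|\le1 .
\end{equation}

Let $\W=\V$. Then \eqref{cone} gives
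\[
\|E\chi\|_p^p\gtrsim\int_2^\infty\rho^{k-2-m(p-2)/2}\,d\rho .
\]
This is infinite for $p\le p_\circ$, and Theorem \ref{main} is proved.

Let $\W=\V_0$ and take $f(\xi)=e^{-i\rho|\xi|^2/2}\chi(\xi)$. Then $Ef(x,w)=E\chi(x,\rho I+w)$, and \eqref{cone} gives
\[
\|Ef\|_p^p\gtrsim\rho^{k-1-m(p-2)/2}.
\]
For $p<p_\circ$ this is unbounded as $\rho\to\infty$, while $|f|=|\chi|$. Finally, for $t\in\V_0$ and any $\chi\in C_c^\infty$, stationary phase gives $\|E\chi(\cdot,t)\|_\infty\lesssim(1+\|t\|)^{-m}$. With Plancherel's theorem this yields $\|E\chi(\cdot,t)\|_p^p\lesssim(1+\|t\|)^{-m(p-2)}$, which is integrable on $\V_0$ for $p>2+k/m$. This completes the proof of Theorem \ref{hopf}.

\begin{remark}
We do not treat the line $p=\frac{m+k}mq'$ in Theorem \ref{main}, or the endpoint $p=p_\circ$ in Theorem \ref{hopf}. Nor do we settle the complex hypersurface itself, which is the case $\W=\V_0$, $k=2$. When $m$ is even it contains real subspaces $U$ of dimension $m$, as pointed out in \cite{LL}. For these $\dim U^+=\dim U$, so there is no analogue of Lemma \ref{expand}.
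\end{remark}

\begin{thebibliography}{99}
\bibitem{BLL} J.-G. Bak, J. Lee and S. Lee, \emph{Bilinear restriction estimates for surfaces of codimension bigger than 1}, Anal. PDE 10 (2017).
\bibitem{BL} J.-G. Bak and S. Lee, \emph{Restriction of the Fourier transform to a quadratic surface in $\R^n$}, Math. Z. 247 (2004).
\bibitem{B} J. Bourgain, \emph{Besicovitch type maximal operators and applications to Fourier analysis}, Geom. Funct. Anal. 1 (1991).
\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $\ell^2$ decoupling conjecture}, Ann. of Math. 182 (2015).
\bibitem{BG} J. Bourgain and L. Guth, \emph{Bounds on oscillatory integral operators based on multilinear estimates}, Geom. Funct. Anal. 21 (2011).
\bibitem{CMP} Z. Cao, C. Miao and Y. Pang, \emph{Sharp restriction estimates for some degenerate higher codimensional quadratic surfaces}, arXiv:2404.09020.
\bibitem{CIW} A. Carbery, M. Iliopoulou and H. Wang, \emph{Some sharp inequalities of Mizohata--Takeuchi-type}, Rev. Mat. Iberoam. 40 (2024).
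\bibitem{C} M. Christ, \emph{Restriction of the Fourier transform to submanifolds of low codimension}, Ph.D. thesis, University of Chicago, 1982.
\bibitem{DV} J. Duncan and A. Vargas, \emph{Sharp $L^4$ restriction estimates for surfaces of codimension two in $\R^5$}, arXiv:2607.16113.
\bibitem{FKM} D. Ferus, H. Karcher and H.-F. M\"unzner, \emph{Cliffordalgebren und neue isoparametrische Hyperfl\"achen}, Math. Z. 177 (1981).
\bibitem{GGO} S. Gan, L. Guth and C. Oh, \emph{Restriction estimates for quadratic manifolds of arbitrary codimensions}, arXiv:2308.06427.
\bibitem{GWX} C. Gao, S. Wu and Y. Xi, \emph{Sharp microlocal Kakeya--Nikodym estimates for eigenfunctions with applications}, arXiv:2509.01116.
\bibitem{GO} S. Guo and C. Oh, \emph{Fourier restriction estimates for surfaces of co-dimension two in $\R^5$}, J. Anal. Math. 148 (2022).
\bibitem{GOZZ} S. Guo, C. Oh, R. Zhang and P. Zorin-Kranich, \emph{Decoupling inequalities for quadratic forms}, Duke Math. J. 172 (2023).
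\bibitem{G} L. Guth, \emph{Restriction estimates using polynomial partitioning II}, Acta Math. 221 (2018).
\bibitem{GIOW} L. Guth, A. Iosevich, Y. Ou and H. Wang, \emph{On Falconer's distance set problem in the plane}, Invent. Math. 219 (2020).
\bibitem{LL} J. Lee and S. Lee, \emph{Restriction estimates to complex hypersurfaces}, arXiv:1903.04093.
\bibitem{M} G. Mockenhaupt, \emph{Bounds in Lebesgue spaces of oscillatory integral operators}, Habilitationsschrift, Universit\"at Siegen, 1996.
\bibitem{Ob} D. Oberlin, \emph{A restriction theorem for a $k$-surface in $\R^n$}, Canad. Math. Bull. 48 (2005).
\bibitem{OA} OpenAI, \emph{Diagonal Fourier extension for positively curved surfaces in three dimensions}, preprint, 2026, github.com/openai/math.
\bibitem{T} T. Tao, \emph{The Bochner--Riesz conjecture implies the restriction conjecture}, Duke Math. J. 96 (1999).
\bibitem{WW} H. Wang and S. Wu, \emph{Restriction estimates using decoupling theorems and two-ends Furstenberg inequalities}, arXiv:2411.08871.
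\bibitem{W} T. Wolff, \emph{An improved bound for Kakeya type maximal functions}, Rev. Mat. Iberoam. 11 (1995).
\end{thebibliography}

\end{document}
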